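\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\D}{{\cal D}}
\newcommand{\bT}{{\bf T}}

\begin{document}

\begin{center}
{\large\bf Exact monopoles of non-commutative gauge theory\\ in Melvin universes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The gauge theory on D3-branes in a Melvin universe has a
non-commutativity parameter that grows with the distance from an axis. Its
monopoles have been described through a single probe D-string in the
supergravity dual. We construct them as exact smooth solutions of the $U(2)$
field equations, for every magnetic charge $k$ and every value of the twist
$\theta$. They arise from Nahm equations with a linear term, whose solutions we
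classify by rational maps. The mass is exactly $4\pi kv/g^2$, where $v$ is the
$W$-boson mass. The kinetic energy defines a K\"ahler metric on the $4k$ moduli,
and we prove that it equals the $L^2$ metric on Nahm data. A distant monopole is
a radial string. Its inertia transverse to the axis exceeds its mass by the
factor $\sinh(\theta v)/\theta v$.
\end{abstract}

\section{Introduction}

Solitons are among the sharpest probes of a non-local field theory, since their
shape records the non-locality directly. When the non-commutativity parameter is
constant, monopoles are well understood. They correspond to tilted D-strings
\cite{HH}, the Nahm equations acquire a constant term \cite{Bak}, and exact
solutions are known \cite{GN}. The constant can be absorbed by a shift of the Nahm
data, so their moduli space is not deformed \cite{Nek}.

A simple theory with non-constant non-commutativity lives on D3-branes in a
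Melvin universe \cite{HT1}. Hashimoto and Thomas \cite{HT} wrote down its action
and studied one monopole as a probe D-string in the supergravity dual. They found
a length that depends on position and a mass that does not, although
supersymmetry is broken. They left open the construction of field theory
solutions and the determination of the moduli space metric. Since then, actions
have been constructed for all unimodular Poincar\'e twists \cite{MvT}, and
perturbation theory with this particular twist has been developed
\cite{DKKLV,BDS}. To our knowledge, no exact monopole of charge $k$ with its
moduli, and no moduli space metric, has been obtained for this theory.

Here we supply both. For all $\theta>0$, $v>0$ and $k\geq1$ we establish the
following.
\begin{enumerate}
\item The solutions of the deformed Nahm problem (\ref{nahm}), (\ref{bc}), modulo
gauge transformations, correspond one to one to based rational maps of degree
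$k$. They form a K\"ahler manifold ${\cal M}_k$ of real dimension $4k$.
\item Every point of ${\cal M}_k$ gives a smooth solution of the non-commutative
Bogomolny equation, with $U(2)$ broken to $U(1)\times U(1)$ and with energy
exactly $4\pi kv/g^2$.
\item The kinetic energy of these solutions in the field theory is the $L^2$
metric on Nahm data, equation (\ref{metric}).
\end{enumerate}
For $k=1$ we recover the mass and length of \cite{HT} without supergravity or
large $N$, and we find an anisotropic inertia. For $k>1$ we obtain geodesics that
describe scattering through the angle $\pi/k$.

Our tools are adapted from the commutative theory. They are the construction of
Nahm and Hitchin \cite{Nahm,Hitchin}, Donaldson's method for the real Nahm
equation \cite{Don} in the form involving slices \cite{Biel}, and Corrigan's
formula for zero modes \cite{Osb,Kraan}. The commutative version of the third
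statement is due to Nakajima \cite{Nak}. Instantons on twisted spaces were
constructed in \cite{BvS}, and Nahm equations with an isotropic linear term were
studied in \cite{BHP}. The new step is to embed the Melvin problem in an ordinary
Nahm problem for a loop algebra. Its data are infinite matrices, so the existence
of the fields and the convergence of all traces have to be proved.

Section 2 puts the theory in operator form, and section 3 solves the Nahm
problem. We build the gauge fields in section 4 and compute their mass and metric
in section 5. Section 6 contains the physical consequences, and section 7 lists
what remains open.

\section{The Melvin-twisted theory as a $U(\infty)$ gauge theory}

We begin by trading the star product for a product of operators. Let
$w=x_1+ix_2=re^{i\varphi}$ and $z=x_3$. The twist is $\theta=2\pi\Delta$ in the
notation of \cite{HT}. On angular modes $f=\sum_m f_m(r,z)e^{im\varphi}$ the
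product used there is
\be
f\#f'=\sum_{m,n}f_m\big(r,z+\tfrac12\theta n\big)\,
f'_n\big(r,z-\tfrac12\theta m\big)\,e^{i(m+n)\varphi},
\qquad [z,w]_\#=\theta w .
\ee
The coordinate $r$ is central, and $\partial_0,\partial_r,\partial_\varphi,
\partial_z$ are derivations. We therefore define $F=dA+A\wedge_\#A$ and
$D\Phi=d\Phi+[A,\Phi]_\#$ in polar components and contract indices with the flat
metric. This gives the action of \cite{HT}, with the term due to
$[\partial_r,r^{-1}\partial_\varphi]\neq0$ retained, and is a special case of
\cite{MvT}. We take $A$ anti-Hermitian and $\Phi$ Hermitian, and consistently set
the fermions and the other five scalars to zero.

With $B_l=-\frac i2\epsilon_{ljm}F_{jm}$, the static energy is
\be
E=\frac1{g^2}\int d^3x\,\tr\big(B_j^2+(D_j\Phi)^2\big)
=\frac1{g^2}\int d^3x\,\tr(B_j-D_j\Phi)^2+\frac2{g^2}\int d^3x\,\tr B_jD_j\Phi .
\label{energy}
\ee
By the Bianchi identity the last integral is the flux of $\tr\Phi B_j$ at
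infinity. When $\Phi$ tends to ${\rm diag}(v/2,-v/2)$, it is $2\pi v$ times the
magnetic charge. Solutions of the Bogomolny equation $B_j=D_j\Phi$ thus minimize
the energy under localized variations and solve the field equations.

On $\ell^2(\mathbb Z)$ let $N|j\rangle=j|j\rangle$ and $S|j\rangle=|j+1\rangle$.
To a field $f$ associate the operator valued function
\be
\hat f_{jl}(x)=f_{j-l}\big(r,z+\tfrac12\theta(j+l)\big)\,e^{i(j-l)\varphi}.
\ee
Matrix multiplication gives $\widehat{f\#f'}=\hat f\hat f'$. The map also
commutes with polar derivatives and with Hermitian conjugation. Its image obeys
\be
\hat f(e^{i\vartheta}w,z)=e^{i\vartheta N}\hat f(w,z)e^{-i\vartheta N},
\qquad \hat f(w,z+\theta)=S^{-1}\hat f(w,z)S . \label{equiv}
\ee
Conversely, a norm-smooth function obeying (\ref{equiv}) comes from
$f=\sum_m\hat f_{m0}(w,z-\theta m/2)$. This field is smooth everywhere, including
the axis, since smoothness in $\varphi$ makes the terms and their derivatives
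decay rapidly in $m$. The same holds for one-forms. Finally,
\be
\int d^3x\,\tr f=\int_{\rm cell}d^3x\,\Tr\hat f,\qquad
{\rm cell}=\mathbb C\times[0,\theta].
\ee
The twisted $U(2)$ theory is therefore ordinary gauge theory with fibre
$\mathbb C^2\otimes\ell^2(\mathbb Z)$, restricted by (\ref{equiv}). This is an
instance of a familiar device for twisted algebras \cite{CDV}. We drop the hats
from now on.

\section{Deformed Nahm equations and rational maps}

In this section we introduce the Nahm data and classify them. Let $T_\mu(s)$,
$\mu=1,\dots,4$, be Hermitian $k\times k$ matrices on $I=(-v/2,v/2)$. Put
$T_\pm=T_1\pm iT_2$ and $\nabla=\partial_s+i[T_4,\cdot\,]$. The equations are
\be
\nabla T_+=[T_3,T_+]+\theta\,T_+,\qquad \nabla T_3=\tfrac12[T_+,T_-] .
\label{nahm}
\ee
Let $t$ be the distance from $s$ to the nearer end of $I$, and let $J_j$ be the
spin $(k-1)/2$ matrices. As $s\to\pm v/2$ we require
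\be
T_+=\frac{J_+}{t}+O(1),\qquad T_3=\pm\frac{J_3}{t}+O(1),\qquad T_4=O(1).
\label{bc}
\ee
We define ${\cal M}_k$ as the set of solutions modulo unitary gauge
transformations that tend to $1$ at both ends. We will often use the function
$\chi=v^2/4-s^2$, which is comparable to $t$.

Two classical results are needed. Levinson's theorem \cite{Lev} says that if a
constant Hermitian matrix $M$ has an eigenbasis $\xi_a$ with eigenvalues $m_a$,
then $t\,d\psi/dt=(M+O(t))\psi$ has a basis of solutions
$t^{m_a}(\xi_a+o(1))$. Kostant's theorem \cite{Kos} says that the matrices
\be
\beta=J_++\sum_{m=0}^{k-1}b_mJ_-^m \label{slice}
\ee
are parametrized isomorphically by their characteristic polynomials $q$. It also
says that $J_+$ plus any lower triangular matrix is brought to this form by a
lower triangular unipotent conjugation. Since $\beta$ has a cyclic vector, the
invertible matrices commuting with it are $h=p(\beta)$, with $\deg p<k$ and $p$
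coprime to $q$. Pairs $(\beta,h)$ are therefore the same as based rational maps
$p/q$ of degree $k$.

Set $\alpha=iT_4-T_3$. The general solution of the first equation in (\ref{nahm})
is
\be
\alpha=-\gamma'\gamma^{-1},\qquad T_+=e^{\theta s}\gamma\beta\gamma^{-1},
\ee
with $\gamma(s)$ invertible and $\beta$ constant. The second equation is
${\cal R}\equiv[T_+,T_-]-2\nabla T_3=0$. In terms of $H=\gamma^\dagger\gamma$ it
reads
\be
(H^{-1}H')'=e^{2\theta s}[\beta,H^{-1}\beta^\dagger H]. \label{real}
\ee
This is the Euler--Lagrange equation of
\be
\int ds\,\Big[\tfrac12\tr(H^{-1}H')^2
+e^{2\theta s}\,\tr\beta H^{-1}\beta^\dagger H\Big].
\ee
The space of positive matrices is complete and has non-positive curvature. The
potential is non-negative and convex, since along a geodesic it is a positive sum
of exponentials. Hence the Dirichlet problem on a closed subinterval has a
minimizing solution. For the same reason, the distance $\varrho(s)$ between any
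two paths $H_1,H_2$ satisfies, in the sense of distributions,
\be
\varrho''\geq-|{\cal R}_1|-|{\cal R}_2| . \label{convex}
\ee

Given $(\beta,h)$, put $\lambda=te^{\theta s}$. Choose a smooth $\gamma_0$ equal
to $\lambda^{-J_3}$ near the left end and to $\lambda^{-J_3}h$ near the right
end. Near the ends it gives
\be
T_+=\frac{J_+}t+e^{\theta s}\sum_mb_m\lambda^mJ_-^m,\qquad
T_3=\Big(\pm\frac1t-\theta\Big)J_3 .
\ee
The double poles cancel in ${\cal R}$, and the cross terms vanish because
$[J_\pm,J_\pm^m]=0$. So ${\cal R}$ is bounded. Now solve (\ref{real}) on an
exhausting sequence of subintervals, with boundary values
$H_0=\gamma_0^\dagger\gamma_0$. By (\ref{convex}), every solution lies within a
distance $C\chi$ of $H_0$. Here and below, $C$ and $c$ denote positive constants.

To control derivatives, consider an interval $[t,2t]$ and use the constant basis
in which $\gamma_0(t)=1$. There $Q=H_0^{-1}H=1+O(t)$, while $\beta$ and
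$H_0^{-1}H_0'$ are $O(1/t)$. The difference $Y=H^{-1}H'-H_0^{-1}H_0'$ obeys
\be
Y'=O(1/t),\qquad Q'=QY+[Q,H_0^{-1}H_0']=QY+O(1).
\ee
The first relation shows that $Y$ varies by $O(1)$ on the interval. Integrating
the second then gives $Y=O(1)$. The same integration bounds $Y$ on compact
subintervals. A subsequence therefore converges to a solution on $I$, of the form
\be
\gamma=e^u\gamma_0,\qquad u=u^\dagger=O(t),\quad u'=O(1),\quad u''=O(1/t).
\ee
It satisfies (\ref{bc}). By (\ref{convex}), it is the only solution whose
distance from $H_0$ tends to zero at both ends.

Conversely, take any solution of (\ref{nahm}) and (\ref{bc}). Levinson's theorem
gives a choice $\gamma=(1+o(1))\lambda^{-J_3}$ at the left end. Then
$tT_+\to J_+$ forces $\beta-J_+$ to be lower triangular. A lower triangular
unipotent matrix $n$ satisfies $\lambda^{-J_3}n\lambda^{J_3}\to1$, so we can put
$\beta$ in the form (\ref{slice}) without changing the asymptotics. This fixes
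$\gamma$. Indeed, any remaining freedom is a polynomial in $\beta$ of some degree
$d<k$, whose conjugate by $\lambda^{-J_3}$ grows like $\lambda^{-d}$ and tends to
$1$ only if the polynomial is $1$.

The same procedure at the right end yields the same $\beta$, since the
characteristic polynomial is the same. The two choices of $\gamma$ thus differ by
a constant $h$ commuting with $\beta$. By uniqueness of $H$, the given solution is
gauge equivalent to the one constructed from $(\beta,h)$. This proves that
${\cal M}_k$ is the space of based rational maps.

We next check that the solution depends smoothly on $p/q$. Under
$\delta\gamma=\xi\gamma$ with $\xi$ Hermitian,
\be
\delta{\cal R}=-2{\cal L}\xi,\qquad
{\cal L}\xi=\nabla^2\xi-[T_j,[T_j,\xi]],\qquad |\xi|''\geq-|{\cal L}\xi| .
\ee
Since $(\chi^{3/4})''\leq-c\chi^{-5/4}$, the last inequality and the same
exhaustion show that ${\cal L}$ is an isomorphism between the Banach spaces
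defined by
\be
|\xi|+t|\xi'|+t^2|\xi''|\leq Ct^{3/4}\qquad{\rm and}\qquad |f|\leq Ct^{-5/4}.
\ee
The map $(p/q,u)\mapsto{\cal R}$ is smooth for these norms. The implicit function
theorem gives smooth dependence, with $\delta T_\mu=O(t^{-1/4})$.

Inverting ${\cal L}$ once more gives a unique infinitesimal gauge transformation
after which
\be
\nabla\delta T_4+i[T_j,\delta T_j]=0 . \label{gauge}
\ee
Together with the linearization of (\ref{nahm}), this is a first order system for
$\delta T_4+i\sigma_j\delta T_j$. Its residue at either end is conjugate to
$\sigma_j\,{\rm ad}J_j$, whose eigenvalues are integers. By Levinson's theorem its
square integrable solutions are bounded. Tangent vectors in the gauge
(\ref{gauge}) are therefore bounded, and we define
\be
\|\delta T\|^2=\int_Ids\,\tr\delta T_\mu\delta T_\mu
=\int_Ids\,\tr\big(\delta\alpha^\dagger\delta\alpha+\delta T_-\delta T_+\big).
\label{L2}
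\ee
This is non-degenerate, because a pure gauge variation does not change
$(\beta,h)$.

The pair $(\delta\alpha,\delta T_+)$ is the projection of a complex linear
variation orthogonally to the complex gauge orbit. It is therefore complex linear
in $(\delta\beta,\delta h)$, and the metric is Hermitian. As ${\cal R}$ is the
moment map of the gauge group, gauge directions drop out of the associated
two-form. The boundary terms in this statement are $O(t^{1/2})$ and vanish. The
two-form is thus the pull-back of a constant form on the space of all
$(\alpha,T_+)$. It is closed, and the metric is K\"ahler.

\section{Nahm construction of the non-commutative monopoles}

We now turn Nahm data into gauge fields. On $\mathbb C^k\otimes\ell^2(\mathbb Z)$
define
\be
\bT_+=T_+\otimes S^{-1},\qquad \bT_3=T_3-\theta N,\qquad \bT_4=T_4 .
\label{lift}
\ee
Since $[N,S^{-1}]=-S^{-1}$, the equations (\ref{nahm}) become
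$\nabla\bT_+=[\bT_3,\bT_+]$ and $\nabla\bT_3=\frac12[\bT_+,\bT_-]$. These are the
undeformed Nahm equations.

On $L^2(I)\otimes\mathbb C^k\otimes\ell^2(\mathbb Z)$ put $y_j=\bT_j-x_j$ and
$y_4=-i\partial_s+T_4-x_4$. The auxiliary coordinate $x_4$ enters only through
conjugation by $e^{isx_4}$, and we set it to zero after differentiating. With
$e_\mu=(i\sigma_j,1)$ and $\bar e_\mu=e_\mu^\dagger$, the Nahm equations say that
\be
\D=e_\mu y_\mu\qquad{\rm satisfies}\qquad \D^\dagger\D=y_\mu y_\mu\equiv\Box .
\ee
For estimates we remove $T_4$ by a gauge transformation, which only conjugates the
residues. Write $y_j=y_j^0+W_j$, where $y_j^0$ is the value for $T=0$, so that
$W_j=O(1/t)$. Let
\be
\Lambda^2=-\partial_s^2+(z+\theta N)^2+r^2
\ee
with Dirichlet conditions. We define $\D$ on the domain of $\Lambda$, and
$\D^\dagger$ is its adjoint.

Hardy's inequality gives $\|W_jf\|\leq C\|f'\|=C\|y_4f\|$. Applying it to
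$y_j=y_j^0+W_j$ and to $y_j^0=y_j-W_j$, we obtain
\be
c\Lambda^2\leq\Box\leq C\Lambda^2 \label{coercive}
\ee
as quadratic forms, uniformly in $x$. Hence $G=\Box^{-1}$ exists, and the
operators $\Lambda G\Lambda$, $y_\mu\Lambda^{-1}$ and $\chi^{-1}\Lambda^{-1}$ are
uniformly bounded. The projector onto $\ker\D^\dagger$ is
\be
P=1-\D G\D^\dagger .
\ee
Both $G$ and $P$ are norm-smooth in $x$, because $\D$ is affine in $x$. With
$\tilde N=N+\frac12(1-\sigma_3)$ one checks that
\be
\D(e^{i\vartheta}w,z)=e^{i\vartheta\tilde N}\D(w,z)e^{-i\vartheta\tilde N},
\qquad \D(w,z+\theta)=S^{-1}\D(w,z)S . \label{Dequiv}
\ee

We need a frame for the kernel that respects these relations. On the axis, $\D$
commutes with $\tilde N$. In the sector $\tilde N=0$, the equation
$\D^\dagger\psi=0$ is a system of $2k$ ordinary differential equations. At each
end its exponents are the eigenvalues of $\sigma_jJ_j$, namely $(k-1)/2$ with
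multiplicity $k+1$ and $-(k+1)/2$ with multiplicity $k-1$. Square integrability
thus imposes $k-1$ conditions at each end. If these conditions were dependent, the
dual equation $\D f=0$ would have a solution vanishing like $t^{(k+1)/2}$ at both
ends, contradicting (\ref{coercive}). So this sector of the kernel has dimension
two.

Choose an orthonormal basis $\psi_1,\psi_2$ of it at $z=0$, and extend it along the
axis by $\partial_z\psi_a=[\partial_zP,P]\psi_a$. Define $V$ on the axis by
$V(0,z)|a,j\rangle=S^j\psi_a(z+\theta j)$, and off the axis by
$\partial_rV=[\partial_rP,P]V$. Then $V$ is smooth on $\mathbb R^3$, since it is
obtained by parallel transport along segments that depend smoothly on $x$.
Uniqueness of parallel transport and (\ref{Dequiv}) give
\begin{gather}
V^\dagger V=1,\qquad VV^\dagger=P,\nonumber\\
V(e^{i\vartheta}w,z)=e^{i\vartheta\tilde N}Ve^{-i\vartheta N},\qquad
V(w,z+\theta)=S^{-1}VS .
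\end{gather}
Therefore
\be
A=V^\dagger dV,\qquad \Phi=V^\dagger sV \label{fields}
\ee
obey (\ref{equiv}) and are smooth fields of the twisted $U(2)$ theory.

Extending $V$ as $e^{isx_4}V$ gives $A_4=i\Phi$. Differentiating
$\D^\dagger V=0$ gives $(1-P)\partial_\mu V=\D G\bar e_\mu V$. Since $G$ commutes
with the $e_\mu$, the curvature is
$F_{\mu\nu}=V^\dagger G(e_\mu\bar e_\nu-e_\nu\bar e_\mu)V$. In three-dimensional
terms,
\be
B_j=D_j\Phi=2V^\dagger G\sigma_jV ,
\ee
and the Bogomolny equation holds exactly.

It remains to identify the vacuum at infinity. If $\D^\dagger\psi=0$, the operator
$\D_0$ with $T=0$ satisfies
$\D_0^\dagger(\chi\psi)=-i\chi'\psi+i\chi\sigma_jW_j\psi$, which has norm at most
$C\|\psi\|$. Each $N$-component of $\chi\psi$ therefore lies in $H^1(I)$. It
vanishes at the ends, since otherwise $\psi$ would not be square integrable. On
such functions $\|\D_0^\dagger f\|=\|\Lambda f\|$, so
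\be
\|\Lambda\chi P\|\leq C\quad\hbox{uniformly in }x. \label{local}
\ee
From $(1-P)sV=-i\D GV$ we also obtain the identity
\be
\frac{v^2}4-\Phi^2=V^\dagger(\chi+G)V . \label{higgs}
\ee
By (\ref{coercive}) and (\ref{local}), the right side is compact and has norm
$O(1/r)$. Compactness means that each of its angular modes tends to zero as
$|z|\to\infty$. Thus $\Phi\#\Phi\to v^2/4$ at infinity.

Both signs of $\Phi$ occur. On the axis and near either end, the pole and the
$z$-term of $\D^\dagger$ annihilate $t^{(k-1)/2}e^{-|z|t}\xi$. Here $\xi$ is the
highest or lowest weight vector of $\mathbb C^2\otimes\mathbb C^k$, according to
the end and the sign of $z$. After a cutoff, these two functions satisfy
$\|\D^\dagger\psi\|\leq C\|\psi\|$, and hence
$\|(1-P)\psi\|\leq C\|\psi\|/|z|$. They span the kernel in the sector $\tilde N=0$
asymptotically, and the $2\times2$ matrix $\Phi(0,z)$ has eigenvalues
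$\pm v/2+O(1/|z|)$. The unbroken group is $U(1)\times U(1)$.

\section{Mass and moduli space metric}

The mass and the metric both follow from one integral, which we compute here. Let
$\delta T_\mu$ be a bounded solution of the linearized equations and of
(\ref{gauge}). Let $Z_\mu=\delta\bT_\mu$ and $Z=e_\mu Z_\mu$.

For a $2\times2$ matrix of operators $M=e_\mu M_\mu$, write
$M^\sharp=\bar e_\mu M_\mu$, and let ${\rm tr}_2$ be the spinor trace. We will use
\be
\bar e_\mu Me_\mu=e_\mu M\bar e_\mu=2\,{\rm tr}_2M,\qquad
\bar e_\mu M\bar e_\mu=e_\mu Me_\mu=-2M^\sharp . \label{quat}
\ee
The four linear equations for $Z$ are $\bar e_\mu e_\nu[y_\mu,Z_\nu]=0$.
Equivalently,
\be
\Gamma\equiv\D^\dagger Z=e_\mu\Gamma_\mu\qquad{\rm has}\qquad
\Gamma_\mu^\dagger=\Gamma_\mu . \label{constraint}
\ee

Let the moduli depend on time and take $A_0=V^\dagger\dot V$. Gauge
transformations of the Nahm data do not affect (\ref{fields}), so we may take
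$\dot\D=Z$. The calculation that gave $F_{\mu\nu}$ now gives
\be
a_\mu\equiv F_{0\mu}=V^\dagger M_\mu V,\qquad
M_\mu=e_\mu GZ^\dagger-ZG\bar e_\mu ,
\ee
where $a_4=iD_0\Phi$. Using $\partial_\mu G=2Gy_\mu G$ and (\ref{quat}), we find
\begin{align}
D_\mu a_\mu&=V^\dagger\big(\partial_\mu M_\mu+e_\mu G\D^\dagger M_\mu
+M_\mu\D G\bar e_\mu\big)V\nonumber\\
&=2V^\dagger G\,{\rm tr}_2(\Gamma^\dagger-\Gamma)\,GV=0 .
\end{align}
So Gauss's law holds, and the kinetic energy is $g^{-2}\int_{\rm cell}n$ with
$n=\Tr a_\mu^\dagger a_\mu$.

Before manipulating traces we check that they exist. Let $\|\cdot\|_p$ be the
Schatten norm. The eigenvalues of $\Lambda^2$ are
$(\pi m/v)^2+(z+\theta j)^2+r^2$ with $m\geq1$, so $\|\Lambda^{-1}\|_p<\infty$ for
$p>2$. Each $G$ supplies two factors of $\Lambda^{-1}$, and each $y_\mu$ absorbs
one. Every trace below has at least three such factors left over. By H\"older's
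inequality it converges, is cyclic, and can be differentiated in $x$.

With $\Pi={\rm tr}_2P=2(1-y_\mu Gy_\mu)$, the identities (\ref{quat}) give
\be
n=4\Tr[Z^\dagger PZG\Pi G]+4\,{\rm Re}\,\Tr[PZG(PZ)^\sharp G] . \label{n}
\ee
We claim that $n=\partial_\mu K_\mu$, where
\be
K_\mu=-\tfrac12\Tr\big[Z^\dagger(\partial_\mu P)ZG
+Z^\dagger(1+P)Z\,\partial_\mu G\big]. \label{K}
\ee
This is Corrigan's formula \cite{Osb,Kraan}, written as a current because the
undifferentiated trace diverges in our case. To verify it, use
\begin{gather}
\partial_\mu P=\D G\bar e_\mu P+Pe_\mu G\D^\dagger,\nonumber\\
\partial^2G=-4G\Pi G,\qquad \partial^2P=-4\{G,P\}+4\D G\Pi G\D^\dagger .
\end{gather}
These give
\begin{align}
-2\partial_\mu K_\mu={}&-4\Tr[Z^\dagger(1+P)ZG\Pi G]
+4\Tr[\Gamma^\dagger G\Pi G\Gamma G]\nonumber\\
&-8\,{\rm Re}\,\Tr[PZGZ^\dagger G]
+8\,{\rm Re}\,\Tr[PZG\,y_\mu G\Gamma^\dagger\bar e_\mu\,G].
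\end{align}
By (\ref{constraint}) we may exchange $\Gamma$ and $\Gamma^\dagger$ in the second
term. Since $\Gamma^\dagger G\Gamma=Z^\dagger(1-P)Z$, that term becomes
$4\Tr[Z^\dagger(1-P)ZG\Pi G]$. In the last term, (\ref{constraint}) gives
\be
y_\mu G\Gamma^\dagger\bar e_\mu=(\D G\Gamma)^\sharp=Z^\dagger-(PZ)^\sharp .
\ee
The four terms now add up to $-2$ times (\ref{n}), as claimed.

The current is independent of $x_4$ and $\theta$-periodic in $z$. The integral of
$n$ is therefore the limit of the flux through a cylinder of radius
$r\to\infty$. We show that only the free Green function $G_0=\Lambda^{-2}$
contributes to this flux.

The sine eigenfunctions $u_m$ on $I$ satisfy $\|\chi^{-1}u_m\|^2\leq Cm$. Summing
over the spectrum of $\Lambda$ for $r\geq1$ gives
\be
\|\Lambda^{-1}\|_4\leq Cr^{-1/2},\qquad \|\chi^{-1}G_0\|_2\leq Cr^{-1/2} .
\ee
In particular, $\|G\|_2$ and $\|G_0\|_2$ are $O(1/r)$. For each $j$, the operators
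$y_j^0$ and $W_j$ commute, so $G-G_0=-G(y_j+y_j^0)W_jG_0$. With Hardy's inequality
this implies
\be
\|\Lambda(G-G_0)\|_2\leq Cr^{-1/2},\qquad \|\chi^{-1}G\|_2\leq Cr^{-1/2}.
\label{est}
\ee
Since $Z$ is bounded and commutes with $\chi$, (\ref{local}) gives
\be
\|PZG\|_{4/3}\leq\|P\chi\|_4\,\|Z\|\,\|\chi^{-1}G\|_2\leq C/r .
\ee
Each term of $K_r$ containing $P$ is a product of $PZG$ or its adjoint with an
operator whose $\|\cdot\|_4$ norm is $O(r^{-1/2})$. These terms are $O(r^{-3/2})$.
In the remaining term, with $y_r=W_r-r$,
\be
\partial_rG-\partial_rG_0=2(G-G_0)y_rG+2G_0W_rG-2rG_0(G-G_0),
\ee
which has trace norm $O(r^{-3/2})$ by the same estimates. Hence
$K_r=r\,\Tr[Z^\dagger ZG_0^2]+O(r^{-3/2})$.

Put $\rho_m=\int_Iu_m^2\,\tr\delta T_\mu\delta T_\mu$. By the Riemann--Lebesgue
lemma, $\rho_m\to\|\delta T\|^2/v$. The sum over $j$ and the integral over
$0\leq z\leq\theta$ combine into an integral over the real line, and so
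\be
\int_0^\theta dz\,K_r=\pi r\sum_{m\geq1}
\frac{\rho_m}{[(\pi m/v)^2+r^2]^{3/2}}+O(r^{-3/2})
=\frac{\|\delta T\|^2+o(1)}{r}.
\ee
Multiplying by $2\pi r$, we conclude that
$\int_{\rm cell}n=2\pi\|\delta T\|^2$. The kinetic energy of the field theory is
thus
\be
E_{\rm kin}=\frac{2\pi}{g^2}\int_Ids\,\tr\dot T_\mu\dot T_\mu , \label{metric}
\ee
with $\dot T_\mu$ in the gauge (\ref{gauge}). It is the K\"ahler metric (\ref{L2}),
and the $4k$ moduli give linearly independent normalizable zero modes.

Now take $\delta T_4=1$ and $\delta T_j=0$. Then $a_j=iD_j\Phi$, $a_4=0$ and
$\|\delta T\|^2=kv$. Therefore $\int\tr B_jD_j\Phi=2\pi kv$, the magnetic charge
is $k$, and (\ref{energy}) gives
\be
E=\frac{4\pi kv}{g^2} . \label{mass}
\ee
The energy depends neither on $\theta$ nor on the moduli. These monopoles exert no
static force on each other and feel none from the background.

\section{Size, inertia and scattering of the monopoles}

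We finally extract the physical content of the solutions. For $k=1$, with
$\beta=w_0$ and $h=e^{vz_0-i\omega}$, the data are
\be
T_+=w_0e^{\theta s},\qquad T_3=z_0,\qquad T_4=\omega/v .
\ee
At $T=0$ the kernel is spanned by $\exp[s\,\sigma_j(x_j+\theta N\delta_{j3})]$.
The Higgs field is then that of Prasad and Sommerfield \cite{PS} with shifted
entries,
\be
\Phi_{ab}(w,z)=\Phi^{PS}_{ab}\big(w,z-\tfrac12\theta(a+b-2)\big),\qquad
\Phi^{PS}=\Big(\frac v2\coth v|x|-\frac1{2|x|}\Big)\frac{\sigma_jx_j}{|x|}.
\ee

Far from the axis the monopole becomes a string. Its profile can be read from the
spectrum of the operator $\Phi$ at a given radius, which is gauge invariant. Take
$z_0=\omega=0$, $0\leq z\leq\theta$ and $w=r=w_0e^{\theta s_*}$, and let
$w_0\to\infty$ at fixed $s_*$. Represent $S=e^{i\theta\eta}$ and
$\theta N=-i\partial_\eta$, and put $\zeta=s-s_*-i\eta$. Then
\be
i\D^\dagger=\begin{pmatrix}\partial_s+i\partial_\eta-z&\bar y_+\\
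y_+&\partial_s-i\partial_\eta+z\end{pmatrix},\qquad y_+=r(e^{\theta\zeta}-1).
\ee
Since $|y_+|\geq cr|s-s_*|$, comparison with a harmonic oscillator gives
$\Box\geq cr$.

Suppose $|s_*|<v/2$, and let $\psi$ be the spinor $(1,1)e^{-\theta r|\zeta|^2/2}$,
cut off and normalized. The leading terms in $\D^\dagger\psi$ cancel, leaving
$\|\D^\dagger\psi\|=O(1)$. Both $(1-P)\psi$ and $(s-s_*)\psi$ then have norm
$O(r^{-1/2})$. So $\Phi$ has a spectral value within $O(r^{-1/2})$ of $s_*$.

If instead $|s_*|>v/2$, then $\Box\geq cr^2$. Also
$\D\D^\dagger=\Box-2\sigma_j\bT_j'=\Box+O(r)$. Applying this to $\chi\psi$ with
$\psi\in\ker\D^\dagger$ gives $\|\chi V\|=O(1/r)$. By (\ref{higgs}),
$\Phi^2=v^2/4+O(1/r)$.

The Higgs spectrum therefore passes from $-v/2$ to $v/2$ along the curve
$\theta^{-1}\log(r/w_0)$. The string starts at $r_0=w_0e^{-\theta v/2}$ and has
length
\be
L=r_0(e^{\theta v}-1). \label{length}
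\ee
In \cite{HT} our $v$ is called $\Phi$, and $g^2=2g_{YM}^2$. With this dictionary,
(\ref{length}) and (\ref{mass}) reproduce the length and mass of the probe
D-string.

The metric goes beyond that static picture. With $M=4\pi v/g^2$, equation
(\ref{metric}) gives
\be
E_{\rm kin}=\frac M2\Big[\dot z_0^2+\frac{\dot\omega^2}{v^2}
+\frac{\sinh\theta v}{\theta v}\,|\dot w_0|^2\Big] .
\ee
The inertia is $M$ along the axis and $M\sinh(\theta v)/\theta v$ across it.

For any $k$, the trace parts of the $T_\mu$ decouple from the traceless parts in
both (\ref{nahm}) and (\ref{metric}). Locally, ${\cal M}_k$ is thus the product of
a relative moduli space with the flat metric above, with $M$ replaced by $kM$. In
particular, $T_+\to T_++be^{\theta s}$ is an isometry for every $b\in\mathbb C$.
In the moduli space approximation \cite{Manton} a transverse momentum is therefore
conserved, although the field theory has no transverse translation symmetry.

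For $k\geq2$ we can find geodesics by the symmetry argument of \cite{HMM}. The map
$T_+\to e^{i\vartheta}T_+$, followed by conjugation with $e^{-i\vartheta J_3}$, is
an isometry. It rotates the roots of $q$ and sends $p(\zeta)$ to
$p(e^{-i\vartheta}\zeta)$. For $\vartheta=2\pi/k$ its fixed set is
$q=\zeta^k-\kappa$ with $p$ constant. The constant affects only the trace part, so
the $\kappa$-plane at $p=1$ is totally geodesic. Its metric is smooth, Hermitian
and rotationally symmetric, so the real $\kappa$-axis is a geodesic.

The strings lie at the eigenvalues of $T_+(s)$, which are $e^{\theta s}$ times the
roots of $q$. Along this geodesic they approach as a regular $k$-gon and leave as
a $k$-gon rotated by $\pi/k$, for every $\theta$. At the collision point
$\kappa=0$ the data are
\be
T_+=\frac\pi v\sec\frac{\pi s}v\;J_+,\qquad
T_3=\Big(\frac\pi v\tan\frac{\pi s}v-\theta\Big)J_3 .
\ee
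For $k=2$ and $\kappa\neq0$, uniqueness and symmetry give
$H={\rm diag}(e^f,e^{-f})$. In the variables $\Psi=2f-\log|\kappa|$ and
$R=2|\kappa|^{1/2}e^{\theta s}/\theta$, equation (\ref{real}) becomes
\be
\frac{d^2\Psi}{dR^2}+\frac1R\frac{d\Psi}{dR}=\sinh\Psi .
\ee
This is a form of the third Painlev\'e equation. It replaces the elliptic
functions that describe right-angle scattering at $\theta=0$ \cite{AH}.

\section{Conclusion}

We have constructed a $4k$-parameter family of exact charge $k$ monopoles in the
Melvin-twisted $U(2)$ theory, and determined their mass and moduli space metric at
finite twist. The construction also explains why the monopole of \cite{HT} behaves
like a BPS state in a theory without supersymmetry. It is an ordinary BPS solution
of the $U(\infty)$ theory of section 2. The first condition in (\ref{equiv})
removes the supercharges, which carry half-integer angular momentum, but it is
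compatible with the Bogomolny equation.

Some questions remain. We have classified the Nahm data but have not constructed
the inverse transform. We therefore do not claim that every finite energy solution
arises in this way, or that the map from ${\cal M}_k$ to field configurations is
globally injective. Our results are classical, and the statements about motion use
the usual moduli space approximation. Since no supersymmetry protects
(\ref{mass}), it would be interesting to learn whether non-planar loops generate a
potential on ${\cal M}_k$.

\end{document}
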